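\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ed}{\mathsf{E}}
\newcommand{\ab}{\overline{a}}
\newcommand{\bb}{\overline{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf\large Moser--Trudinger inequalities with exact growth\\ in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp form of the Moser--Trudinger inequality for independent, identically distributed, uniformly elliptic conductances on $\Z^2$. The critical exponent is $4\pi$ times the effective conductance, but it is not admissible unless the conductances are constant. We find the exact power correction which restores the inequality in boxes, and we prove an inequality with exact growth on the whole lattice, with a random weight of optimal integrability. We also obtain the second order asymptotics of the largest effective resistance in a box.
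\end{abstract}

\section{Introduction and main results}

In the plane, Moser's inequality [M] reads
\begin{equation}\label{moser}
\int_\Omega e^{4\pi u^2}dx\le C|\Omega|,\qquad u\in W_0^{1,2}(\Omega),\quad \|\nabla u\|_2\le1,
\end{equation}
and its version with exact growth, due to Ibrahim, Masmoudi and Nakanishi [IMN], is
\begin{equation}\label{imn}
\int_{\R^2}\frac{e^{4\pi u^2}-1}{1+u^2}\,dx\le C\|u\|_2^2,\qquad u\in W^{1,2}(\R^2),\quad \|\nabla u\|_2\le1 .
\end{equation}
The constant $4\pi$ is the largest possible in both, and the power in the denominator of \eqref{imn} is the smallest possible.

Both estimates were first obtained by symmetrization, as was the extension of \eqref{imn} to higher dimensions in [MS]. Adams [A] derived \eqref{moser} and its higher order analogues from an inequality for Riesz potentials, and Fontana and Morpurgo [FM] carried this method to measure spaces. Exact growth for potentials was established by Qin [Q] on $\R^n$ and by Morpurgo and Qin [MQ] on metric measure spaces; see [FMQ] for manifolds with Euclidean volume growth. In [MQ] the kernel has one normalization constant at small distances and another at large distances, both uniform in the base point, and the worse of the two determines the exponent.

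In this paper we ask what becomes of \eqref{moser} and \eqref{imn} in a random medium. Here the kernel is governed by a deterministic constant only beyond a random distance, which is an unbounded function of the base point. An estimate which is uniform in the base point can therefore only detect the worst value of the coefficients. We are not aware of an earlier treatment of this question, and we answer it for the uniformly elliptic random conductance model on $\Z^2$. The lattice is the natural setting: in the continuum a function can concentrate inside one cell of the medium, and the randomness then plays no role.

To each edge $e$ of $\Z^2$ attach a conductance $a_e\in[a_-,a_+]$. We assume that the $a_e$ are independent and identically distributed, and that $a_->0$ is their essential infimum. The energy of $u:\Z^2\to\R$ is
\[
\En(u)=\sum_e a_e|\nabla u(e)|^2,
\]
where $\nabla u(e)$ is the increment of $u$ along $e$. The \emph{effective conductance} $\ab$ is defined by
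\begin{equation}\label{abar}
\ab\,|\xi|^2=\inf_\varphi\ \Ex\sum_{i=1}^2a_{\{0,e_i\}}\big(\xi_i+\varphi(e_i)-\varphi(0)\big)^2,\qquad\xi\in\R^2 ,
\end{equation}
the infimum being over stationary fields $\varphi$ with finite second moment (see [B]). Stationary fields are understood to be translation covariant functions of the conductances. We set
\begin{equation}\label{betalambda}
\beta=4\pi\ab,\qquad \lambda=2\Big(\frac{\ab}{a_-}-1\Big).
\end{equation}
Since $\ab\ge1/\Ex[1/a_e]$, we have $\lambda>0$ unless the conductances are constant. For instance, if $a_e$ takes the values $a_\pm$ with probability $\frac12$ each, then $\ab=\sqrt{a_-a_+}$ by Lemma \ref{lblock}(ii) below, and $\lambda=2\sqrt{a_+/a_-}-2$.

The finer statements involve the lower tail $F(t)=\Prob(a_e\le a_-+t)$. Let
\begin{equation}\label{delta}
\delta_k=\min\{t\ge0:F(t)\ge e^{-2^k}\},\qquad \sigma(J)=\sum_{1\le k\le J}\delta_k .
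\end{equation}
The $\delta_k$ decrease to $0$, so that $\sigma(J)=o(J)$ for every law. Since $\sum_k\delta_k=\int_0^\infty\#\{k\ge1:F(t)<e^{-2^k}\}\,dt$, the function $\sigma$ is bounded if and only if
\begin{equation}\label{LL}
\int_0^1\log_+\log\frac1{F(t)}\,dt<\infty .\tag{L}
\end{equation}
Condition \eqref{LL} holds if the law has an atom at $a_-$, or if $F(t)\ge \exp(-t^{-N})$ near $0$ for some $N$. Throughout, $c$ and $C$ denote positive deterministic constants depending only on the law of $a_e$.

Our main result is the following.

\begin{theorem}\label{T1}
There is a stationary field $X:\Z^2\to[1,\infty)$ with
\begin{equation}\label{tail}
\Prob(X(0)>t)\le Ce^{-ct^2},\qquad t>0,
\end{equation}
such that almost surely, for all $u\in\ell^2(\Z^2)$ with $\En(u)\le1$,
\begin{equation}\label{main}
\sum_{x\in\Z^2}X(x)^{-\lambda}\,\frac{e^{\beta u(x)^2}-1}{1+u(x)^2}\le C\|u\|_2^2 .
\end{equation}
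This inequality is sharp in the following senses.
\begin{itemize}
\item[(i)] Almost surely there is no positive weight, in place of $X^{-\lambda}$, for which \eqref{main} holds with a larger number than $\beta$, or with $1+|u|^p$, $0\le p<2$, in the denominator.
\item[(ii)] Let $\lambda>0$, and let $\omega$ be a random variable such that almost surely
\[
\frac{e^{\beta u(0)^2}-1}{1+u(0)^2}\le\omega\,\|u\|_2^2\qquad\text{whenever }\En(u)\le1 .
\]
Then $\Prob(\omega>t)\ge\exp(-t^{2/\lambda+o(1)})$ as $t\to\infty$. Under \eqref{LL} we have $\Prob(\omega>t)\ge\exp(-Ct^{2/\lambda})$ for large $t$.
\end{itemize}
\end{theorem}

By \eqref{tail}, $\Prob(X(0)^\lambda>t)\le C\exp(-ct^{2/\lambda})$, which matches (ii). In particular no constant weight works in a nonconstant medium. For constant conductances $\lambda=0$, and \eqref{main} is the lattice form of \eqref{imn}.

We turn to the analogue of \eqref{moser}. Let $\Lambda_L=[-L,L]^2\cap\Z^2$, let $H_L$ be the space of functions vanishing outside $\Lambda_L$, and put
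\[
S_L(\gamma,p)=\sup_{u\in H_L,\ \En(u)\le1}\ \frac1{L^2}\sum_{x\in\Lambda_L}\frac{e^{\gamma u(x)^2}}{(1+|u(x)|)^p},\qquad\gamma>0,\quad p\ge0 .
\]

\begin{theorem}\label{T2}
Almost surely, $\sup_LS_L(\gamma,p)<\infty$ if and only if either $\gamma<\beta$, or $\gamma=\beta$ and $p\ge\lambda$. Moreover, almost surely, for all large $L$ and $0\le p\le\lambda$,
\begin{equation}\label{SL}
c\,e^{-C\sigma(\log\log L)}(\log L)^{\frac{\lambda-p}2}\le S_L(\beta,p)\le C(\log L)^{\frac{\lambda-p}2}.
\end{equation}
\end{theorem}

Thus Moser's inequality fails at the critical exponent in every nonconstant medium. The correction $|u|^\lambda$ depends on the law only through the ratio $\ab/a_-$. The linearized form of the inequality fails as well.

\begin{cor}\label{C1}
Almost surely, as $L\to\infty$,
\[
\sup_{u\in H_L}\bigg[\log\Big(\frac1{L^2}\sum_{x\in\Lambda_L}e^{u(x)}\Big)-\frac{\En(u)}{16\pi\ab}\bigg]=\Big(\frac{\ab}{a_-}-1+o(1)\Big)\log\log L .
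\]
Under \eqref{LL} the error $o(\log\log L)$ is $O(1)$.
\end{cor}

The failure can already be seen at one point. Let
\[
G_L(x)=\sup\{u(x)^2:u\in H_L,\ \En(u)\le1\}.
\]
This is the diagonal of the Green function of $\Lambda_L$, that is, the effective resistance between $x$ and the complement of the box.

\begin{theorem}\label{T3}
Almost surely, for all large $L$,
\[
\max_{x\in\Lambda_L}G_L(x)=\frac{\log L}{2\pi\ab}+\frac1{4\pi}\Big(\frac1{a_-}-\frac1{\ab}\Big)\log\log L-\Delta_L ,
\]
where $c\,\sigma(\log\log L)-C\le\Delta_L\le C\sigma(\log\log L)+C$. Hence $\Delta_L=o(\log\log L)$ for every law, and $\Delta_L$ is bounded if and only if \eqref{LL} holds.
\end{theorem}

Green function asymptotics beyond a random scale are well known in quantitative homogenization; see [AKM], [DG], and [SZ], where they are applied to the maximum of the free field. The order of the largest resistance on a percolation cluster was found in [Ab]. To our knowledge the second term in Theorem \ref{T3} has not been identified before. It comes from squares of side about $\sqrt{\log L}$ in which all conductances are close to $a_-$.

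There are two difficulties in the proof of Theorem \ref{T1}. The first is that an error of size $\log\log$ in the resistance changes the result, so we need errors which are summable over all dyadic scales above $X(x)$, together with the exact Gaussian tail \eqref{tail}. We obtain them by correcting the Euclidean radial flow in independent blocks of growing size (Proposition \ref{P1}). The block energies are the subadditive quantities of Dal Maso and Modica [DM], and the use of a random minimal scale follows Armstrong and Smart [AS] and Gloria, Neukamm and Otto [GNO]. The only quantitative result we import is a moment bound of Gloria and Otto (Theorem A).

The second difficulty is that the weight $X^{-\lambda}$ need not be doubling, and no symmetrization is available. We average the flows over the level sets of $u$ and estimate the scalar products of these averages (Lemma \ref{lprod}). For one level this gives a weighted analogue of the descending growth condition of [IMN], whose version for potentials is due to Qin [Q]. For two levels it shows that the nearly extremal levels lie in a short interval, which is the final step in Adams' argument [A].

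\section{Block energies and the Gloria--Otto estimate}

We work on $\Z^2$ and on its dual lattice $\Z^2+(\frac12,\frac12)$. Every edge $e$ is oriented from a point $y$, its \emph{base}, to $y+\tau_e$, where $\tau_e\in\{e_1,e_2\}$. For a set $A$ of sites, $\ed(A)$ is the set of edges based in $A$. If $m_e$ is the midpoint of $e$, we write
\[
d(e,x)=1+|m_e-x| .
\]
An edge $e$ and the dual edge $e^*$ crossing it have the same midpoint. To treat both lattices at once, let $b_e=a_e$ on $\Z^2$ and $b_{e^*}=1/a_e$ on the dual lattice. In both cases the weights $b$ are independent, identically distributed, and bounded above and away from zero. Let $\bb$ be defined by \eqref{abar} with $b$ in place of $a$.

\medskip
\noindent{\bf Theorem A ([GO, Proposition 2.1]).} \emph{For $|\xi|=1$ and $T\ge2$, let $\varphi_T$ be the square integrable stationary solution of
\[
T^{-1}\varphi_T-\operatorname{div}\big(b(\xi+\nabla\varphi_T)\big)=0 .
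\]
Then $\Ex\,\varphi_T(0)^2\le C(\log T)^q$, where $C$ and $q$ do not depend on $T$.}
\medskip

A \emph{block} of side $\ell$ is a square $B$ of $\ell^2$ sites. Put $B^\circ=\{y\in B:y-e_1,\,y-e_2\in B\}$. If $\varphi$ vanishes outside $B^\circ$, then $\nabla\varphi$ vanishes outside $\ed(B)$. For $\xi\in\R^2$ define
\[
\nu(B,\xi)=\min\Big\{\sum_{e\in\ed(B)}b_e\big(\xi\cdot\tau_e+\nabla\varphi(e)\big)^2:\ \varphi=0\text{ outside }B^\circ\Big\}.
\]
Then $0\le\nu(B,\xi)\le C\ell^2|\xi|^2$, and these variables are independent for disjoint blocks. The following facts are standard, and a proof is included in the Appendix.

\begin{lemma}\label{lblock}
{\rm(i)} For a block of side $\ell$ we have $\Ex\,\nu(B,\xi)\le(\bb+C\ell^{-1/2})\,\ell^2|\xi|^2$.

{\rm(ii)} On the dual lattice, $\bb=1/\ab$.
\end{lemma}

\section{Proof of the inequality in Theorem \ref{T1}}\label{s3}

The probabilistic part of the proof is contained in the next proposition, which will be proved in Section \ref{s5}.

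\begin{prop}\label{P1}
There is a stationary field $X\ge1$ satisfying \eqref{tail} and
\begin{equation}\label{lip}
|X(x)-X(y)|\le|x-y|
\end{equation}
with the following property. Almost surely, for each $x\in\Z^2$ there is a function $\Theta_x$ on the edges of $\Z^2$ such that
\begin{align}
&\sum_e\Theta_x(e)\nabla v(e)=-v(x)&&\text{for all finitely supported }v,\label{f1}\\
&\beta\sum_{r\le d(e,x)\le R}\frac{\Theta_x(e)^2}{a_e}\le2\log\frac Rr+\lambda\log_+\frac{X(x)}r+C&&\text{for }1\le r\le R,\label{f2}\\
&\sum_{r\le d(e,x)\le2r}\Theta_x(e)^2\le C&&\text{for }r>0,\label{f3}\\
&\sum_{d(e,y)\le s}\Theta_x(e)^2\le C\,\frac{(s+\rho^{1/4})^2}{\rho^2}&&\text{for }1\le s\le\frac\rho4,\label{f4}
\end{align}
where $y\in\Z^2$ is arbitrary and $\rho=1+|x-y|$.
\end{prop}

We fix an environment with these properties; the rest of this section and the next one are deterministic. Let $\ip\cdot\cdot$ and $\|\cdot\|$ be the scalar product and norm of $\ell^2$ on the edges, and define the nonnegative kernels
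\[
k_x(e)=a_e^{-1/2}|\Theta_x(e)|,\qquad k_x^R=k_x\mathbf 1_{\{d(\cdot,x)\le R\}} .
\]
For a finite nonempty set $A\subset\Z^2$ let
\[
w(A)=\sum_{x\in A}X(x)^{-\lambda},\qquad K_A^R=\frac1{w(A)}\sum_{x\in A}X(x)^{-\lambda}\,k_x^R ,
\]
and let $w(\emptyset)=0$. The key estimate is the following one, whose proof is given in Section \ref{s4}.

\begin{lemma}\label{lprod}
For all finite nonempty $A$, all $R\ge1$ and all $y\in\Z^2$,
\[
\beta\ip{K_A^R}{k_y}\le\log_+\frac{R^2}{w(A)}+C .
\]
\end{lemma}

Since $\En(|u|)\le\En(u)$, we may assume that $u\ge0$. Let $u\in\ell^2(\Z^2)$ with $\En(u)\le1$, and put
\[
f(e)=a_e^{1/2}|\nabla u(e)|,\qquad A_t=\{x:u(x)>t\}.
\]
Then $\|f\|\le1$, and $A_t$ is finite for $t>0$.

\begin{lemma}\label{ladams}
Suppose that $R(t)\ge1$ is a measurable function and $C_1$ is a constant such that
\begin{equation}\label{rep}
u(x)\le\ip{k_x^{R(t)}}f+\frac{C_1}t\qquad\text{for }t\ge1,\ x\in A_t .
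\end{equation}
Then there are $t_0\ge1$ and $C$, depending only on $C_1$ and on the law, such that
\[
\int_{t_0}^\infty\frac{w(A_t)}{R(t)^2}\,e^{\beta t^2}\,t\,dt\le C .
\]
\end{lemma}

\begin{proof}
We consider only levels $t\ge1$ for which $A_t\ne\emptyset$. Write $K_t=K_{A_t}^{R(t)}$, and define $D(t)$ by
\[
w(A_t)=R(t)^2e^{-\beta t^2-D(t)} .
\]
We must show that $\int_{t_0}^\infty e^{-D(t)}t\,dt\le C$. Averaging \eqref{rep} over $A_t$, and averaging the estimate of Lemma \ref{lprod} over $y\in A_t$, we obtain for any two levels $s,t$
\begin{equation}\label{two}
\ip{K_t}f\ge t-\frac{C_1}t,\qquad \beta\ip{K_s}{K_t}\le\big(\beta s^2+D(s)\big)_++C .
\end{equation}
With $s=t$ this gives
\[
0\le\beta\|K_t-tf\|^2\le\big(\beta t^2+D(t)\big)_+-\beta t^2+C=\max\{D(t),-\beta t^2\}+C .
\]
Hence, if $t_0$ is large enough, then for $t\ge t_0$
\begin{equation}\label{one}
D(t)\ge-C,\qquad\beta\|K_t-tf\|^2\le D(t)+C .
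\end{equation}
We also require $t_0^2\ge2C_1$.

Let $N\ge1$, and let $t_0\le s<t$ be two levels with $D(s)\le N$ and $D(t)\le N$. By \eqref{one}, the Cauchy--Schwarz inequality and \eqref{two},
\begin{align*}
-CN\le\ip{K_s-sf}{K_t-tf}&\le s^2+CN-t\Big(s-\frac{C_1}s\Big)-s\Big(t-\frac{C_1}t\Big)+st\\
&\le-\Big(s-\frac{C_1}s\Big)(t-s)+CN+2C_1 .
\end{align*}
Therefore $s(t-s)\le CN$, and $t^2-s^2=2s(t-s)+(t-s)^2\le CN^2$. It follows that the set $\{t\ge t_0:D(t)\le N\}$ has measure at most $CN^2$ with respect to $t\,dt$. Since $D\ge-C$,
\[
\int_{t_0}^\infty e^{-D(t)}t\,dt\le C\sum_{N=1}^\infty N^2e^{-N}\le C .\qedhere
\]
\end{proof}

We can now prove \eqref{main}. Let $M=\|u\|_2$. If $M<1$, then $u<1$ and \eqref{main} is immediate, so we assume that $M\ge1$. Given $x$ and $R\ge16$, let $\chi$ be a $(4/R)$-Lipschitz function with values in $[0,1]$, equal to $1$ for $|y-x|\le R/4$ and to $0$ for $|y-x|\ge R/2$. Apply \eqref{f1} to $v=\chi u$. The edges on which $\nabla\chi\ne0$ satisfy $R/4\le d(e,x)\le R$. Thus \eqref{f3} and the Cauchy--Schwarz inequality give
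\[
u(x)\le\ip{k_x^R}f+\frac{CM}R .
\]
So \eqref{rep} holds with $R(t)=16Mt$, and Lemma \ref{ladams} yields
\[
\int_{t_0}^\infty w(A_t)\,\frac{e^{\beta t^2}}t\,dt\le CM^2 .
\]
The derivative of $t^{-2}e^{\beta t^2}$ is at most $2\beta t^{-1}e^{\beta t^2}$, and $w(A_{t_0})\le\#A_{t_0}\le M^2$. Hence
\[
\sum_{x\in A_{t_0}}X(x)^{-\lambda}\frac{e^{\beta u(x)^2}}{u(x)^2}\le Cw(A_{t_0})+2\beta\int_{t_0}^\infty w(A_t)\frac{e^{\beta t^2}}t\,dt\le CM^2 .
\]
Outside $A_{t_0}$ we have $e^{\beta u^2}-1\le Cu^2$ and $X^{-\lambda}\le1$. This proves \eqref{main}.\qed

\medskip
The same lemma applies in a box. If $u\in H_L$ and $x\in\Lambda_L$, then \eqref{f1} with $v=u$ gives \eqref{rep} with $R(t)=16L$ and $C_1=0$. Integrating over the levels as above, we find
\begin{equation}\label{boxw}
\sum_{x\in\Lambda_L}X(x)^{-\lambda}e^{\beta u(x)^2}\le CL^2,\qquad u\in H_L,\quad\En(u)\le1 .
\end{equation}

\section{Proof of Lemma \ref{lprod}}\label{s4}

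Fix $y$, and introduce the increasing function
\[
g(\rho)=\rho^2\min\Big\{1,\frac\rho{X(y)}\Big\}^\lambda,\qquad\rho\ge1 .
\]
We first claim that for every $x$, with $\rho=1+|x-y|$,
\begin{equation}\label{pair}
\beta\ip{k_x^R}{k_y}\le\log_+\frac{R^2}{g(\rho)}+C .
\end{equation}
To see this, divide the edges into four groups.

The first group consists of the edges with $d(e,x)\le\rho/4$. Split it into the annuli $s/2<d(e,x)\le s$, where $s=\rho/4,\rho/8,\dots$ and $s\ge1$. On each of them use \eqref{f3} for $\Theta_x$ and \eqref{f4} for $\Theta_y$. The contribution to $\ip{k_x^R}{k_y}$ is at most
\[
C\sum_s\frac{s+\rho^{1/4}}\rho\le C+C\rho^{-3/4}\log\rho\le C .
\]
The second group, where $d(e,y)\le\rho/4$, is handled in the same way with $x$ and $y$ exchanged.

The third group consists of the remaining edges with $d(e,x)\le4\rho$. There both $d(e,x)$ and $d(e,y)$ lie in $[\rho/4,5\rho]$, so the contribution is bounded by \eqref{f3}.

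The last group, where $4\rho<d(e,x)\le R$, is empty unless $R>4\rho$. On it $\rho\le d(e,y)\le2R$. By \eqref{lip} we have $\log_+(X(x)/\rho)\le\log_+(X(y)/\rho)+\log2$. Using $k_xk_y\le\frac12(k_x^2+k_y^2)$ and \eqref{f2}, we see that $\beta$ times the contribution of this group is at most
\[
2\log\frac R\rho+\lambda\log_+\frac{X(y)}\rho+C=\log\frac{R^2}{g(\rho)}+C .
\]
This proves \eqref{pair}.

Next we observe that
\begin{equation}\label{vol}
w\big(\{x:1+|x-y|\le\rho\}\big)\le Cg(\rho),\qquad\rho\ge1 .
\end{equation}
Indeed, this set has at most $C\rho^2$ points. If $\rho\ge X(y)/2$, it is enough to use $X\ge1$. If $\rho<X(y)/2$, then \eqref{lip} gives $X(x)^{-\lambda}\le(2/X(y))^\lambda\le2^\lambda(\rho/X(y))^\lambda$ on the set.

Let $\pi$ be the probability measure on $A$ with masses $X(x)^{-\lambda}/w(A)$. By \eqref{vol}, $\pi\{x:g(1+|x-y|)\le\tau\}\le C\tau/w(A)$ for all $\tau>0$. Hence
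\[
\int\log_+\frac{R^2}{g(1+|x-y|)}\,d\pi(x)\le\int_0^\infty\min\Big\{1,\frac{CR^2e^{-z}}{w(A)}\Big\}dz\le\log_+\frac{R^2}{w(A)}+C .
\]
Integrating \eqref{pair} with respect to $\pi$ completes the proof.\qed

\section{Proof of Proposition \ref{P1}}\label{s5}

Fix $x\in\Z^2$. We define a function $\theta^0$ on the edges of each of the two lattices. On $\Z^2$ it is $\nabla\psi_0$, where $\psi_0(y)=\log(1+|y-x|)$. On the dual lattice it is the increment of $\arg(z-x)$ along the edge. In both cases
\begin{equation}\label{theta0}
\theta^0(e)=V(m_e-x)\cdot\tau_e+O\big(d(e,x)^{-2}\big),
\end{equation}
where $V(z)=z/|z|^2$ and $V(z)=z^\perp/|z|^2$, respectively. The construction on the dual lattice will give the flows $\Theta_x$. The one on $\Z^2$ will give the test functions of Section \ref{s6}.

Let $\hat x=x$ on $\Z^2$ and $\hat x=x+(\frac12,\frac12)$ on the dual lattice. For $j\ge0$ put
\[
Q_j(x)=\hat x+\{-2^j,\dots,2^j-1\}^2,\qquad\Gamma_j(x)=Q_{j+1}(x)\setminus Q_j(x).
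\]
For $0\le h\le j$ the annulus $\Gamma_j(x)$ is tiled by $12\cdot4^{j-h}$ blocks $B$ of side $2^h$. Let $\xi_B=V(c_B-x)$, where $c_B$ is the center of $B$. Then $|\xi_B|\le C2^{-j}$ and
\begin{equation}\label{freeze}
|\theta^0(e)-\xi_B\cdot\tau_e|\le C2^h4^{-j},\qquad e\in\ed(B).
\end{equation}
The integral of $|z|^{-2}$ over $[-2,2]^2\setminus[-1,1]^2$ equals $2\pi\log2$. Comparing with Riemann sums, we get
\begin{equation}\label{riemann}
\sum_B4^h|\xi_B|^2=2\pi\log2+O(2^{h-j}),\qquad\sum_{e\in\ed(\Gamma_j(x))}\theta^0(e)^2=2\pi\log2+O(2^{-j}).
\end{equation}

\begin{lemma}\label{lcorr}
On either lattice, for each integer $i\ge0$ there is an event $\Omega_i(x)$, determined by the edges based outside $Q_i(x)$, with
\begin{equation}\label{pomega}
\Prob\big(\Omega_i(x)^c\big)\le Ce^{-c4^i},
\end{equation}
and there is a function $\varphi$ on the sites such that $\theta=\theta^0+\nabla\varphi$ has the following properties.
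\begin{itemize}
\item[(a)] $\theta(e)=\theta^0(e)$ if $d(e,x)\le2^i$, and \eqref{f3}, \eqref{f4} hold with $\theta$ in place of $\Theta_x$.
\item[(b)] On $\Omega_i(x)$, for $2^i\le r\le R$,
\[
\sum_{r\le d(e,x)\le R}b_e\theta(e)^2\le2\pi\bb\log\frac Rr+C .
\]
\item[(c)] If the lattice is $\Z^2$, then $|\varphi|\le C_2$ for a constant $C_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\ge i$ tile $\Gamma_j(x)$ with blocks of side $2^h$, where $h=h_j=\lfloor(j-i)/4\rfloor$. In each block $B$ let $\varphi_B$ minimize $\sum_{\ed(B)}b_e(\theta^0+\nabla\varphi_B)^2$ among the functions vanishing outside $B^\circ$. Let $\varphi=\sum_B\varphi_B$. The gradients $\nabla\varphi_B$ have disjoint supports, and they vanish on $\ed(Q_i(x))$, which contains all edges with $d(e,x)\le2^i$.

Comparison with $\varphi_B=0$ gives $\sum_{\ed(B)}\theta^2\le C4^{h-j}$ for each block in $\Gamma_j(x)$. Summing over blocks, and using $|\theta^0(e)|\le C/d(e,x)$ on $\ed(Q_i(x))$, we obtain \eqref{f3}. We also obtain \eqref{f4}, because the blocks at distance comparable to $\rho$ from $x$ have side at most $C\rho^{1/4}$. This proves (a).

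On $\Z^2$, the function $\psi_0+\varphi_B$ is harmonic in $B^\circ$ for the weights $b$, and equals $\psi_0$ outside $B^\circ$. By the maximum principle $|\varphi_B|\le C2^{h-j}$, which gives (c).

To prove (b), use the minimizer of $\nu(B,\xi_B)$ as a competitor for $\varphi_B$. By \eqref{freeze},
\begin{equation}\label{annulus}
\sum_{e\in\ed(\Gamma_j(x))}b_e\theta(e)^2\le Z_j+C2^{h-j},\qquad Z_j:=\sum_{B\subset\Gamma_j(x)}\nu(B,\xi_B).
\end{equation}
Lemma \ref{lblock}(i) and \eqref{riemann} give
\begin{equation}\label{mean}
\Ex Z_j\le2\pi\bb\log2+C2^{-h/2}+C2^{h-j}.
\end{equation}
Now $Z_j$ is a sum of $12\cdot4^{j-h}$ independent variables with values in $[0,C4^{h-j}]$. By Hoeffding's inequality and the choice of $h$,
\[
\Prob\big(Z_j>\Ex Z_j+2^{-h}\big)\le\exp(-c\,4^{j-2h})\le\exp(-c\,4^i2^{j-i}).
\]
Let $\Omega_i(x)$ be the event that $Z_j\le\Ex Z_j+2^{-h_j}$ for all $j\ge i$. Summing over $j$ gives \eqref{pomega}. On this event, \eqref{annulus} and \eqref{mean} show that
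\[
\sum_{e\in\ed(\Gamma_j(x))}b_e\theta(e)^2\le2\pi\bb\log2+C2^{-(j-i)/8},\qquad j\ge i .
\]
The errors are summable. The set $\{r\le d(e,x)\le R\}$ is covered by at most $\log_2(R/r)+C$ of the sets $\ed(\Gamma_j(x))$ with $j\ge i$, together with a set on which the sum is bounded by \eqref{f3}. This proves (b).
\end{proof}

We apply the lemma on the dual lattice. Given $i$, define $\Theta_x(e)=\pm\theta(e^*)/(2\pi)$, where $e^*$ is traversed in the direction obtained by turning $e$ counterclockwise through a right angle. The net flow of $\Theta_x$ out of a site $y$ is $1/(2\pi)$ times the circulation of $\theta$ around $y$. The gradient $\nabla\varphi$ has no circulation, so this net flow is $1$ for $y=x$ and $0$ otherwise. Summation by parts gives \eqref{f1}, while \eqref{f3} and \eqref{f4} are part (a).

Suppose that $\Omega_i(x)$ occurs. Part (b) and Lemma \ref{lblock}(ii) give
\begin{equation}\label{outer}
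\beta\sum_{r\le d(e,x)\le R}\frac{\Theta_x(e)^2}{a_e}\le\frac{4\pi\ab}{4\pi^2}\cdot\frac{2\pi}{\ab}\log\frac Rr+C=2\log\frac Rr+C,\qquad2^i\le r\le R .
\end{equation}
Closer to $x$ we have $\theta=\theta^0$. Since $\beta/(2\pi a_-)=2+\lambda$, \eqref{riemann} gives
\begin{equation}\label{inner}
\beta\sum_{r\le d(e,x)\le R}\frac{\Theta_x(e)^2}{a_-}\le(2+\lambda)\log\frac Rr+C,\qquad1\le r\le R\le2^i .
\end{equation}
As $a_e\ge a_-$, these two estimates imply \eqref{f2} with $2^i$ in place of $X(x)$.

Finally, choose $i=i(x)$ to be the least index for which the event $\Omega_i(x)$ of the dual lattice occurs. By \eqref{pomega} it is almost surely finite for all $x$, and $X_0(x)=2^{i(x)}$ is a stationary field satisfying \eqref{tail}. Set
\[
X(x)=\sup_{y\in\Z^2}\big(X_0(y)-|x-y|\big).
\]
Then $\Prob(X(0)>t)\le\sum_y\Prob(X_0(0)>t+|y|)\le Ce^{-ct^2}$. The field $X$ is stationary, it satisfies \eqref{lip}, and $X\ge X_0\ge1$. Proposition \ref{P1} is proved.\qed

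\section{Proofs of the sharpness statements in Theorem \ref{T1}}\label{s6}

In this section $Q_j(x)$, $\Gamma_j(x)$ and $\Omega_i(x)$ refer to $\Z^2$. For an integer $J\ge0$ let $T_J(x)$ be the event that
\[
a_e\le a_-+\delta_{J-j}\qquad\text{for all }e\in\ed(\Gamma_j(x)),\quad0\le j<J .
\]
It is determined by the edges based in $Q_J(x)$. The set $\ed(\Gamma_j(x))$ has $24\cdot4^j$ elements, so by \eqref{delta}
\begin{equation}\label{ptrap}
\Prob\big(T_J(x)\big)\ge\exp\Big(-24\sum_{j<J}4^j2^{J-j}\Big)\ge\exp(-24\cdot4^J).
\end{equation}

\begin{lemma}\label{ltest}
There is a constant $C_*$ with the following property. Suppose that $0\le J\le i$, that $T_J(x)$ and $\Omega_i(x)$ occur, and that $R\ge C_*4^i$. Then there is $u\ge0$, supported in $\{|y-x|<R\}$, such that $\En(u)\le1$, $\|u\|_2^2\le CR^2/\log R$ and
\begin{equation}\label{test}
\beta u(x)^2\ge2\log R+\lambda J\log2-C\big(1+i-J+\sigma(J)\big).
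\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\psi_0+\varphi$, with $\varphi$ as in Lemma \ref{lcorr}, and let $H=\log(R/2^{i+2})-2C_2$. If $C_*$ is large, then $H\ge\frac12\log R$. Define
\[
v_1=(J\log2-\psi_0)_+,\qquad v_2=\min\big\{H,\ (\log R-C_2-\psi)_+\big\}.
\]
The gradient of $v_1$ is supported in $\ed(Q_J(x))$. By \eqref{riemann} and the definition of $T_J(x)$,
\[
\En(v_1)\le C+\sum_{j<J}(a_-+\delta_{J-j})(2\pi\log2+C2^{-j})\le2\pi a_-J\log2+C(1+\sigma(J)).
\]
Since $|\varphi|\le C_2$, we have $v_2=H$ on $Q_{i+1}(x)$, and $v_2\le(\log R-\psi_0)_+$ everywhere. Moreover $|\nabla v_2|\le|\nabla\psi|$. Hence Lemma \ref{lcorr}(b) gives $\En(v_2)\le2\pi\ab H+C$, and the gradients of $v_1$ and $v_2$ have disjoint supports.

Let $v=v_1/a_-+v_2/\ab$. Then
\[
v(x)=P:=\frac{J\log2}{a_-}+\frac H{\ab},\qquad\En(v)\le2\pi P+\eta,\qquad\eta:=C(1+\sigma(J)),
\]
and $\|v\|_2^2\le C\sum_y(\log R-\psi_0(y))_+^2\le CR^2$. Take $u=v/\sqrt{2\pi P+\eta}$. Since $P\ge c\log R$, the bound on $\|u\|_2$ follows. Also
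\[
\beta u(x)^2=\frac{4\pi\ab P^2}{2\pi P+\eta}\ge2\ab P-C\eta=(2+\lambda)J\log2+2H-C\eta ,
\]
which gives \eqref{test}.
\end{proof}

To prove (i), note that almost surely $\Omega_i(0)$ occurs for some $i$. Apply Lemma \ref{ltest} with $x=0$ and $J=0$, and let $R\to\infty$. For $\gamma\ge\beta$ and $p\ge0$ the function $(e^{\gamma t^2}-1)/(1+t^p)$ is increasing for large $t$. Hence
\[
\frac1{\|u\|_2^2}\,\frac{e^{\gamma u(0)^2}-1}{1+u(0)^p}\ge c'R^{2\gamma/\beta-2}(\log R)^{1-p/2}
\]
for large $R$, with $c'>0$ independent of $R$. The right side tends to infinity if $\gamma>\beta$, or if $\gamma=\beta$ and $p<2$. Thus the term $x=0$ alone violates the inequality, whatever the weight.

To prove (ii), observe that $T_J(0)$ and $\Omega_J(0)$ are independent. By \eqref{pomega} and \eqref{ptrap}, for large $J$ their intersection has probability at least $\frac12\exp(-24\cdot4^J)$. On this intersection apply Lemma \ref{ltest} with $i=J$ and let $R\to\infty$. We obtain
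\[
\omega\ge c\,2^{\lambda J}e^{-C\sigma(J)} .
\]
Given a large $t$, take the least $J$ for which the right side exceeds $t$. Since $\sigma(J)=o(J)$, we have $4^J=t^{2/\lambda+o(1)}$. Under \eqref{LL} we have $4^J\le Ct^{2/\lambda}$. This completes the proof of Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T3}}

For large $L$ let $J$ be the largest integer with $24\cdot4^J\le\log L$. Then $J\log2=\frac12\log\log L+O(1)$, and $\sigma(J)$ is comparable to $\sigma(\log\log L)$ because $\delta_k$ is nonincreasing. In view of \eqref{betalambda}, we must show that almost surely, for large $L$,
\begin{equation}\label{goal}
-C-C\sigma(J)\le\beta\max_{x\in\Lambda_L}G_L(x)-2\log L-\lambda J\log2\le C-c\,\sigma(J).
\end{equation}
Let $i=J+C_3$, where $C_3\ge2$ is a fixed large integer. By \eqref{pomega}, the probability that $\Omega_i(x)$ fails for some $x\in\Lambda_L$, on either lattice, is at most $CL^{-2}$. By the Borel--Cantelli lemma we may assume that all these events occur.

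\medskip
\noindent\emph{The lower bound.} There are at least $L^{3/2}$ points $x\in\Lambda_{L/2}$ for which the squares $Q_J(x)$ are disjoint. The corresponding events $T_J(x)$ are independent, and each has probability at least $1/L$ by \eqref{ptrap}. The probability that none of them occurs is at most $e^{-\sqrt L}$. Hence almost surely one of them occurs for all large $L$. Lemma \ref{ltest} with $R=L/2$ gives the first inequality in \eqref{goal}.

\medskip
\noindent\emph{The upper bound.} For $x\in\Lambda_L$ let $\Theta_x$ be the flow constructed in Section \ref{s5} with the present index $i$. By \eqref{f1} and the Cauchy--Schwarz inequality, $G_L(x)\le\sum_{d(e,x)\le16L}\Theta_x(e)^2/a_e$. So \eqref{outer} and \eqref{inner} give
\begin{equation}\label{gain}
\beta G_L(x)\le2\log L+\lambda J\log2+C-\beta\sum_{d(e,x)\le2^i}\Theta_x(e)^2\Big(\frac1{a_-}-\frac1{a_e}\Big).
\end{equation}
All terms in the last sum are nonnegative. The sum includes the edges based in the annuli $\Gamma_j(x)\subset\Z^2$ with $j<J$, and on these edges $\Theta_x$ is the uncorrected flow. By \eqref{theta0} there is $j_0$ such that, for $j_0\le j<J$, each site of $\Gamma_j(x)$ is the base of an edge with $\Theta_x(e)^2\ge c4^{-j}$. This gives at least $12\cdot4^j$ such edges.

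Let $m=m_j=2(J-j)+C_4$, where $C_4$ is a fixed large integer. By \eqref{delta}, $\Prob(a_e<a_-+\delta_m)\le e^{-2^m}$. The probability that at least $6\cdot4^j$ edges of $\ed(\Gamma_j(x))$ satisfy $a_e<a_-+\delta_m$ is therefore at most
\[
2^{24\cdot4^j}\exp(-6\cdot4^j2^m)\le\exp\big((17-6\cdot2^{C_4})4^J\big)\le L^{-5}.
\]
By the Borel--Cantelli lemma, almost surely for large $L$ this happens for no $x\in\Lambda_L$ and no $j<J$. Then, for $j_0\le j<J$, at least $6\cdot4^j$ edges of $\ed(\Gamma_j(x))$ satisfy both $\Theta_x(e)^2\ge c4^{-j}$ and $a_e\ge a_-+\delta_{m_j}$. The last sum in \eqref{gain} is thus at least
\[
c\sum_{k=1}^{J-j_0}\delta_{2k+C_4}\ge\frac c2\,\sigma(J)-C ,
\]
where we used the monotonicity of $\delta_k$. This proves \eqref{goal} and the theorem.\qed

\section{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

By \eqref{tail} there is a constant $K$ such that $\Ex\exp(\beta X(0)^2/K^2)<\infty$. Considering separately the cases $X\le K(1+|u|)$ and $X>K(1+|u|)$, we get the pointwise inequality
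\[
\frac{e^{\beta u^2}}{(1+|u|)^\lambda}\le K^\lambda X^{-\lambda}e^{\beta u^2}+e^{\beta X^2/K^2}.
\]
Sum it over $\Lambda_L$. The first term is estimated by \eqref{boxw}. By the ergodic theorem, the average over $\Lambda_L$ of the second term converges almost surely to its expectation. Hence, almost surely,
\begin{equation}\label{crit}
S_L(\beta,\lambda)\le C\qquad\text{for all large }L .
\end{equation}
It follows that $S_L(\gamma,p)$ is bounded when $\gamma<\beta$, and when $\gamma=\beta$ and $p\ge\lambda$.

By Theorem \ref{T3}, every $u\in H_L$ with $\En(u)\le1$ satisfies $u^2\le C\log L$ when $L$ is large. Together with \eqref{crit}, this gives the upper bound in \eqref{SL}.

For the lower bounds choose $x\in\Lambda_L$ at which $G_L$ is maximal, and $v\in H_L$ with $\En(v)\le1$ and $v(x)=\sqrt{G_L(x)}$. Keeping only the term at $x$, we have
\[
S_L(\gamma,p)\ge\frac{e^{\gamma G_L(x)}}{L^2\big(1+\sqrt{G_L(x)}\big)^p}.
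\]
For $\gamma>\beta$ the right side tends to infinity by Theorem \ref{T3}. For $\gamma=\beta$ the same theorem gives the lower bound in \eqref{SL}. That bound tends to infinity when $p<\lambda$, because $\sigma(\log\log L)=o(\log\log L)$. Theorem \ref{T2} is proved.

Let $I_L$ be the supremum in Corollary \ref{C1}, and note that $16\pi\ab=4\beta$. For nonzero $u\in H_L$ we have $u\le\beta u^2/\En(u)+\En(u)/(4\beta)$. Therefore $I_L\le\log S_L(\beta,0)$. On the other hand, the function $u=2\beta v(x)\,v$ satisfies $u(x)=2\beta G_L(x)$ and $\En(u)\le4\beta^2G_L(x)$. Therefore $I_L\ge\beta G_L(x)-2\log L$. The corollary now follows from \eqref{SL} and Theorem \ref{T3}.\qed

\appendix
\section{Proof of Lemma \ref{lblock}}

\noindent{\bf Proof of (i).} We may assume that $|\xi|=1$ and $\ell\ge2$. For $T\ge2$ let
\[
\mu_T=\min_\varphi\ \Ex\Big[\sum_{e\in\ed(\{0\})}b_e\big(\xi\cdot\tau_e+\nabla\varphi(e)\big)^2+\frac{\varphi(0)^2}T\Big],
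\]
the minimum being over square integrable stationary fields. The minimizer is the function $\varphi_T$ of Theorem A, and $\mu_T$ decreases to $\bb$ as $T\to\infty$. Using $\varphi_{2T}$ as a competitor for $\mu_T$, we get
\[
\mu_T-\mu_{2T}\le\frac{\Ex\,\varphi_{2T}(0)^2}{2T}\le\frac{C(\log T)^q}T .
\]
Summing over $T,2T,4T,\dots$ gives $\mu_T\le\bb+CT^{-1/2}$.

Take $T=\ell$. Let $\chi$ be a function with values in $[0,1]$ which vanishes outside $B^\circ$, satisfies $|\nabla\chi|\le C\ell^{-1/2}$, and equals $1$ except within distance $C\ell^{1/2}$ of the complement of $B$. Use $\chi\varphi_T$ as a competitor for $\nu(B,\xi)$. If $\chi=1$ at a site and at its neighbors, the two edges based there contribute at most $\mu_T$ to the expectation. There are at most $C\ell^{3/2}$ other sites in $B$. Each of them contributes at most
\[
C\,\Ex\big[1+|\nabla\varphi_T(0)|^2+\ell^{-1}\varphi_T(0)^2\big]\le C(1+\mu_T)\le C .
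\]
This proves (i).

\medskip
\noindent{\bf Proof of (ii).} This is the classical planar duality of Keller and Dykhne; see [JKO, Chapter 1]. The infimum in \eqref{abar} is attained when $\nabla\varphi$ is allowed to range over the $L^2$ closure of the stationary gradients. This closure consists of the stationary curl free fields of mean zero. The minimizer $g=\xi+\nabla\varphi$ is characterized as the stationary curl free field of mean $\xi$ for which $ag$ is divergence free, and then $ag$ has mean $\ab\xi$.

Passing from each edge to its dual edge turns fields through a right angle, and exchanges curl free and divergence free fields. The field $g^*$ obtained in this way from $ag/\ab$ is curl free and has mean $\xi^\perp$. The field $a^{-1}g^*$ is obtained from $g/\ab$, so it is divergence free and has mean $\xi^\perp/\ab$. Hence $g^*$ is the minimizer for the dual weights in the direction $\xi^\perp$, and $\bb=1/\ab$.\qed

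\end{document}
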